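# Transport–entropy inequalities for arbitrary costs: a characterization by set expansion and the sharp order of the Holley–Stroock constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gozlan, Roberto and Samson characterized the transport–entropy inequality for costs $\alpha(d)$, with $\alpha$ a doubling Young function, by a $(\tau)$-log-Sobolev inequality. We give a characterization, with universal constants, for every continuous nonnegative cost vanishing on the diagonal. It implies their equivalence, which we show to be false without doubling. It also shows that on any Polish metric space Talagrand's inequality $\mathbf T_2$ is equivalent to the Poincaré inequality plus Gaussian expansion of small sets. Finally, all these transport–entropy inequalities are stable under bounded perturbations. For the cost $d^p$ and density ratio $M$, the worst loss in the constant has order $M(1+\min(p,\log M))$. The previous bound had order $M^{p-1}$.

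## 1. Introduction

Let $\mu$ be a Borel probability measure on a complete separable metric space $(X,d)$. A *cost* is a continuous function $c:X\times X\to[0,\infty)$ with $c(x,x)=0$. We assume neither symmetry nor any triangle inequality. Let $\mathcal T_c(\nu,\mu)$ be the infimum of $\int c\,d\pi$ over couplings with first marginal $\nu$ and second marginal $\mu$. We say that $\mu$ satisfies $\mathbf T_c(C)$ if
$$\mathcal T_c(\nu,\mu)\le C\,H(\nu|\mu)\quad\text{for all probability measures }\nu .$$
With $Q^\lambda f(x)=\inf_y\{f(y)+\lambda c(x,y)\}$, the inequality $\tau\mathbf{LSI}(\lambda,\Gamma)$ reads
$$\operatorname{Ent}_\mu(e^f)\le \Gamma\int (f-Q^\lambda f)\,e^f\,d\mu\quad\text{for all bounded Borel }f .$$
When constants are omitted, we mean "for some constants".

A *Young function* is a convex, strictly increasing $\alpha:[0,\infty)\to[0,\infty)$ with $\alpha(0)=\alpha'(0)=0$. It is *doubling* if $p=\sup_{t>0}t\alpha'_+(t)/\alpha(t)$ is finite; then $\alpha(t)/t^p$ is nonincreasing. We write $\mathbf T_\alpha$ when $c=\alpha(d)$, and $\mathbf T_2$ when $c=d^2$. For these costs we shall only apply $\tau\mathbf{LSI}$ to Lipschitz functions, so the definition in [GRS13] may be used instead.

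### Previous results

* The main theorem of Gozlan, Roberto and Samson [GRS13, Theorem 1.8] states that $\mathbf T_\alpha\Leftrightarrow\tau\mathbf{LSI}$ if $\alpha$ is doubling and closed balls are compact. It extends the Euclidean result of [GRS11]. For $c=d^p$, [GRS14] adds an equivalent restricted log-Sobolev inequality.
* Let $\tilde\mu=Z^{-1}e^\varphi\mu$ and $M=e^{\sup\varphi-\inf\varphi}$. Under the same hypotheses, passing from $\mu$ to $\tilde\mu$ multiplies the transport constant by at most $p^{p^2}(p-1)^{-p(p-1)}M^{p-1}$ [GRS13, Theorem 1.9]. For Euclidean $\mathbf T_2$, [GRS11] gives $8M$. Milman [Mi] has other perturbation results under curvature bounds.
* Gozlan [Go09] characterized $\mathbf T_2$ by concentration of all the product measures $\mu^{\otimes n}$. On the real line, for $\alpha$ quadratic near $0$, he characterized $\mathbf T_\alpha$, up to dilation, by the Poincaré inequality and a condition on conditional tails [Go12]. Answering a question of Cattiaux and Guillin, he also showed there that Poincaré plus Gaussian concentration does not imply $\mathbf T_2$.

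### New results

A pair $(g,f)$ of bounded Borel functions is *admissible* if $g(x)-f(y)\le c(x,y)$ for all $x,y$. In particular $g\le f$. For a Borel set $A$, put $c_A(y)=\inf_{x\in A}c(x,y)$ and $A_r=\{c_A<r\}$. For $\rho>0$ and $D\ge1$, consider an expansion condition and a variance condition:

$$\mathbf E(\rho):\qquad \int\min(c_A,r)\,d\mu\le\rho\log\frac{\mu(A_r)}{\mu(A)}\quad\text{whenever }r>0,\ \mu(A)>0;$$

$$\mathbf V(\rho,D):\qquad \operatorname{Var}_\mu(g)\le D\rho\int(f-g)\,d\mu\quad\text{for admissible pairs with values in }[0,\rho].$$

Both become weaker as $\rho$ increases. For $\mathbf V$, this follows by rescaling the pair.

**Theorem 1.** *For every cost $c$:*

*(a) $\mathbf T_c(C)$ implies $\mathbf E(2C)$ and $\mathbf V(2C,2)$.*

*(b) $\mathbf E(\rho)$ and $\mathbf V(\rho,D)$ together imply $\mathbf T_c(80D\rho)$.*

*(c) $\mathbf T_c$ holds if and only if both $\tau\mathbf{LSI}$ and $\mathbf E$ hold.*

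For $c=\alpha(d)$ the conditions take a geometric form. Let $A^t=\{x:d(x,A)<t\}=A_{\alpha(t)}$. For $K\geq1$, define *small-set expansion* by
$$\mathbf S_\alpha(\rho,K):\qquad \mu(A)\le Ke^{-\alpha(t)/\rho}\,\mu(A^t)\quad\text{whenever }t>0,\ \mu(A^t)\le\tfrac12 .$$
The Poincaré inequality with constant $P$ is $\operatorname{Var}_\mu(h)\le P\int|\nabla h|^2d\mu$ for bounded Lipschitz $h$. Here $|\nabla h|(x)=\limsup_{y\to x}|h(y)-h(x)|/d(x,y)$, taken to be $0$ at isolated points.

**Theorem 2.** *Let $c=\alpha(d)$, where $\alpha$ is any Young function.*

*(a) $\mathbf T_\alpha\Rightarrow(\mathbf V\text{ and }\mathbf S_\alpha)\Rightarrow\mathbf T_{\alpha(\cdot/2)}$. If $\alpha$ is doubling, the three statements are equivalent.*

*(b) If $\alpha(t)\asymp t^2$ near $0$, then $\mathbf V$ is equivalent to the Poincaré inequality.*

*(c) $\mathbf T_2(C)$ implies Poincaré with constant $C$, and $\mathbf S_{t^2}(4C,1)$. Conversely, Poincaré with constant $\rho$ and $\mathbf S_{t^2}(\rho,K)$ imply $\mathbf T_2(\kappa K\rho)$, where $\kappa$ is universal.*

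This is a counterpart of the one-dimensional theorem of [Go12] on every Polish metric space. The next result says when $\mathbf E$ can be dropped from Theorem 1(c).

**Theorem 3.** *Let $c=\alpha(d)$, where $\alpha$ is a Young function.*

*(a) If $\alpha$ is doubling, then $\tau\mathbf{LSI}$ implies $\mathbf T_\alpha$.*

*(b) If $\alpha(t)=O(t^2)$ at $0$ and $\limsup_{t\to\infty}\alpha(2t)/\alpha(t)=\infty$, then some measure on $[0,\infty)$ satisfies $\tau\mathbf{LSI}$ but not $\mathbf T_\alpha$.*

Part (a) is the theorem of [GRS13], without the compactness assumption. We derive it only to show that our characterization contains it. Part (b) shows that, for $\alpha$ quadratic near $0$, their equivalence holds on all spaces exactly when $\alpha$ is doubling.

**Theorem 4.** *Let $C(\mu)$ be the optimal constant in $\mathbf T_c$, and let $\tilde\mu$ and $M$ be as above.*

*(a) For every cost, $C(\tilde\mu)\le40M(8+\log M)\,C(\mu)$. If $c=\alpha(d)$ with $\alpha$ doubling of exponent $p$, then*
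$$C(\tilde\mu)\le 40M\big(8+\min(p,\log M)\big)\,C(\mu).$$

*(b) There is a universal $\kappa_0>0$ with the following property. For all $p\ge2$ and $M\ge1$, there are such measures on $[-1,1]$, with cost $|x-y|^p$ and $0<C(\mu)<\infty$, for which*
$$C(\tilde\mu)\ge\kappa_0M\big(1+\min(p,\log M)\big)\,C(\mu).$$

*(c) For doubling $\alpha$, also $C(\tilde\mu)\le\big(M^{1/p}-(M-1)^{1/p}\big)^{-p}C(\mu)$.*

Thus both bounds in (a) are sharp up to a universal factor. The factor in (c) is at most $p^pM^{p-1}$, so it improves [GRS13] for all $p$ and $M$. For $\mathbf T_2$ it equals $(\sqrt M+\sqrt{M-1})^2<4M$, and it tends to $1$ as $M\to1$.

## 2. Necessary conditions

We use the dual form of Bobkov and Götze [BG] (see also [GL]), which follows from Kantorovich duality and the Gibbs variational formula. The inequality $\mathbf T_c(C)$ holds if and only if
$$\log\int e^{g/C}d\mu\le\frac1C\int f\,d\mu\quad\text{for all admissible }(g,f).\tag{1}$$

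If $(g,f)$ is admissible and $u$ is nondecreasing and $1$-Lipschitz, then $(u\circ g,u\circ f)$ is admissible. The pair $(r\mathbf 1_A,(r-c_A)_+)$ is admissible for every $r>0$. When $c=\alpha(d)$, inf- and sup-convolutions of a bounded function are Lipschitz, because $\alpha$ may be truncated at the oscillation of that function.

For $z>0$ and $a,b\in[0,1]$, convexity of $\sinh$ gives
$$1+a(e^z-1)\le e^{bz}\quad\Longrightarrow\quad a\le e^{-(1-b)z/2}\,\frac{\sinh(bz/2)}{\sinh(z/2)}\le b\,e^{-(1-b)z/2}.\tag{2}$$
Also, with $\Phi(s)=e^s-1-s\geq 0$,
$$\log\int e^gd\mu-\int g\,d\mu=\min_{m\in\mathbb R}\int\Phi(g-m)\,d\mu,\tag{3}$$
and the minimum is attained at $m=\log\int e^gd\mu$.

**Proof of Theorem 1(a).** Dividing $c$ by $C$, assume $C=1$. Put $I=\int\min(c_A,r)\,d\mu$ and $b=1-I/r$, so that $b\le\mu(A_r)$. Applying (1) to $(r\mathbf 1_A,(r-c_A)_+)$ gives $1+\mu(A)(e^r-1)\le e^{br}$. By (2), $\mu(A)\le\mu(A_r)e^{-I/2}$. This is $\mathbf E(2)$.

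For a pair with values in $[0,2]$, the minimizer in (3) satisfies $g-m\ge-2$. Since $\Phi(s)\ge s^2/4$ for $s\ge-2$, (1) and (3) give $\operatorname{Var}_\mu(g)\le4\int(f-g)\,d\mu$. This is $\mathbf V(2,2)$. ∎

**Proof of Theorem 1(c), assuming (b).** The implication $\mathbf T_c\Rightarrow\tau\mathbf{LSI}$ is from [GRS11], and its proof needs no symmetry. If $\nu=e^f\mu$ is a probability measure, then $\int f\,d\mu\le0$, so
$$H(\nu|\mu)\le\int f\,d\nu-\int f\,d\mu\le\int(f-Q^\lambda f)\,d\nu+\lambda\mathcal T_c(\nu,\mu).$$
It suffices to take $\lambda<1/C$.

It remains to show $\tau\mathbf{LSI}(\lambda,\Gamma)\Rightarrow\mathbf V$. Put $\rho=1/\lambda$, and let $(g,f)$ be admissible with values in $[0,\rho]$. We may replace $f$ by $\sup_x\{g(x)-c(x,\cdot)\}$, which lies between $g$ and $f$ and is Lipschitz when $c=\alpha(d)$.

Put $h=\lambda f$ and $m=\log\int e^hd\mu$. Both take values in $[0,1]$, so Taylor's formula gives
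$$\operatorname{Ent}_\mu(e^h)=\int\big(e^m-e^h-e^h(m-h)\big)d\mu\ge\tfrac12\operatorname{Var}_\mu(h).$$
Since $Q^\lambda h\ge\lambda g$, we obtain $\operatorname{Var}_\mu(f)\le2e\Gamma\rho\int(f-g)\,d\mu$. Finally, $\operatorname{Var}_\mu(g)\le2\operatorname{Var}_\mu(f)+2\rho\int(f-g)\,d\mu$. Thus $\mathbf V(\rho,2+4e\Gamma)$ holds. ∎

## 3. The main estimate

Let $R\in[1,\infty]$ be the least constant such that
$$c(x,y)\le R\,\big(c(x,z)+c(y,z)\big)\quad\text{for all }x,y,z,$$
with $R=\infty$ if there is none. For a doubling Young cost, $R\le2^{p-1}$.

**Proposition 5.** *Assume $\mathbf E(\rho)$ and $\mathbf V(\rho,D)$. Let $\tilde\mu$ be a probability measure with $l\mu\le\tilde\mu\le Ml\mu$ for some $l>0$ and $M\ge1$. Put $N=\min(M,R)$. Then $\tilde\mu$ satisfies $\mathbf T_c\big(20\rho M(4D+\log N)\big)$.*

Taking $M=1$ gives Theorem 1(b). Taking $\rho=2C$ and $D=2$, as Theorem 1(a) allows, gives Theorem 4(a).

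The proof uses truncation along level sets, in the spirit of Maz'ya's method for Sobolev inequalities. The main point is the level at which we center the pair.

**Proof.** By scaling, assume $\rho=1$. Since $l\le1$, we have $\tilde\mu\le M\mu$. Put
$$\lambda=\frac1{20M(4D+\log N)}\le\frac1{80M},\qquad L=5(1+\log N).$$
Fix an admissible pair, translated so that $0$ is a $\mu$-median of $g$, and write $\bar f=\int f\,d\tilde\mu$. By (1), we must prove
$$\int e^{\lambda g}d\tilde\mu\le e^{\lambda\bar f}.\tag{4}$$
Define
$$F(s)=\mu(f>s),\qquad G(s)=\mu(g>s),\qquad w=F-G\ge0,$$
$$\theta(s)=\int(s-f)_+\,d\mu=\int_{-\infty}^s(1-F(t))\,dt .$$

**Step 1: consequences of the hypotheses.** Let $t<s$ and $A=\{g\ge s\}$. Then $c_A\ge(s-f)_+$ and $A_{s-t}\subset\{f>t\}$. Hence $\mathbf E(1)$ gives
$$\mu(g\ge s)\le F(t)\,e^{\theta(t)-\theta(s)},\qquad\text{and in particular}\qquad\mu(g\ge s)\le e^{-\theta(s)}.\tag{5}$$

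Let $u_s(t)=\min((t-s)_+,1)$, and apply $\mathbf V(1,D)$ to $(u_s(g),u_s(f))$. A function $h$ vanishing on a set of measure at least $1/2$ satisfies $\int h^2d\mu\le2\operatorname{Var}_\mu(h)$. Therefore
$$\int u_s(g)^2\,d\mu\le2D\int_s^{s+1}w\qquad(s\ge0),\tag{6}$$
$$\int(1-u_s(g))^2\,d\mu\le2D\int_s^{s+1}w\qquad(s\le-1).\tag{7}$$

**Step 2: centering.** Let $a$ be the smallest $s\ge0$ such that $F(s)\le3/4$ or $\theta(s)\ge L$. It exists by right-continuity. Since $G\le1/2$ on $[0,\infty)$,
$$w>\tfrac14\quad\text{and}\quad\theta<L\quad\text{on }[0,a).\tag{8}$$
As $g\le f$, we have the pointwise identity
$$\begin{aligned}\frac{e^{\lambda(g-a)}-1}{\lambda}-(f-a)={}&\int_a^\infty(e^{\lambda(s-a)}-1)\mathbf 1_{g>s}\,ds+\int_{-\infty}^a(1-e^{\lambda(s-a)})\mathbf 1_{f\le s}\,ds\\&-\int_{\mathbb R}e^{-\lambda(a-s)_+}\mathbf 1_{g\le s<f}\,ds .\end{aligned}$$
All three integrals are nonnegative. Their $\mu$-expectations are, after an integration by parts in the second,
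$$I_+=\int_0^\infty(e^{\lambda s}-1)G(a+s)\,ds,\qquad I_-=\lambda\int_{-\infty}^ae^{\lambda(s-a)}\theta(s)\,ds,\qquad W=\int_{\mathbb R}e^{-\lambda(a-s)_+}w(s)\,ds .$$
So the $\tilde\mu$-expectation of the left side is at most $l\,(M(I_++I_-)-W)$. If this is nonpositive, then $\int e^{\lambda(g-a)}d\tilde\mu\le1+\lambda(\bar f-a)$, which implies (4). By the choice of $\lambda$, (4) therefore follows from the two bounds
$$I_-\le20\lambda(D+\log N)\,W,\qquad I_+\le60\lambda D\,W.\tag{9}$$
We prove both, except in one subcase of Step 5, where we prove (4) directly.

**Step 3: the bound on $I_-$.** For $s\le-1$ we have $\mu(g<s)\le1/2$. Thus (5) and (7) give
$$\theta(s)\le-\log\big(1-\mu(g<s)\big)\le2\mu(g<s)\le4D\int_s^{s+1}w .$$
Next, using $1-F(t)\le\mu(g\le t)$ and (7),
$$\int_{-1}^0\theta=\theta(-1)+\int_{-1}^0|t|(1-F(t))\,dt\le\theta(-1)+\frac12\int(1-u_{-1}(g))^2d\mu\le5D\int_{-1}^0w .$$
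By Fubini's theorem, these estimates yield
$$\int_{-\infty}^0e^{\lambda s}\theta(s)\,ds\le(4+5e^\lambda)D\int_{-\infty}^0e^{\lambda s}w(s)\,ds,$$
and $4+5e^\lambda\le10$. On $[0,a)$, (8) gives $\theta\le4Lw$. Hence $I_-\le\lambda\max(10D,4L)\,W$, which implies the first bound in (9).

**Step 4: the case $F(a)\le3/4$.** By (6),
$$\int_0^1sG(a+s)\,ds=\frac12\int u_a(g)^2d\mu\le DW,\qquad G(a+1)\le2D\int_a^{a+1}w .$$
Consequently $F(a+2)\le\int_{a+1}^{a+2}(G+w)\le2DW$. On $[a,\infty)$ we have $1-F\ge1/4$. Using (5) with $t=a+2$ when $s>2$, and monotonicity of $G$ when $1\le s\le2$, we get
$$G(a+s)\le2DWe^{(2-s)/4}\qquad(s\ge1).$$
Since $e^{\lambda s}-1\le\lambda se^{\lambda s}$ and $\lambda\le1/80$,
$$I_+\le\lambda DW\Big(e^\lambda+\frac{2\sqrt e}{(1/4-\lambda)^2}\Big)\le60\lambda DW .$$

**Step 5: the case $F(a)>3/4$.** Now $\theta(a)\ge L\ge5$. By (5), $\theta(0)\le\log2$, and $1-F<1/4$ on $[0,a]$. Hence $a>8$, and (8) gives $W\ge\frac14\int_0^8e^{-\lambda s}ds\ge1$. Also, by (5),
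$$G(s)\le e^{-L}=(eN)^{-5}\qquad(s\ge a).\tag{10}$$

Suppose for the moment that
$$G(a+s)\le eN\,e^{-s/N}\qquad(s\ge0).\tag{11}$$
Taking the geometric mean with (10) gives $G(a+s)\le(eN)^{-2}e^{-s/(2N)}$. As $\lambda\le1/(4N)$,
$$I_+\le\lambda(eN)^{-2}(4N)^2\le3\lambda\le60\lambda DW .$$
It thus remains to prove either (11) or (4).

*Suppose $N=R$.* Since $\int_0^\infty\mu(f\le a-t)\,dt=\theta(a)>1$, there is $t\ge0$ such that $B=\{f\le a-t\}$ has $\mu(B)\ge R^{-1}e^{-t/R}$. Let $A=\{g>a+s\}$, which we may assume has positive measure.

On $A\times B$ we have $c\ge s+t$, so $s+t\le R(c_A+c_B)$ everywhere. Integrate this and use $\mathbf E(1)$ with $r\to\infty$:
$$s+t\le R\log\frac1{\mu(A)}+R\log\frac1{\mu(B)}\le R\log\frac1{G(a+s)}+R\log R+t .$$
This proves (11).

*Suppose $N=M$.* We have $M\theta(s)\ge\int(s-f)_+\,d\tilde\mu\ge s-\bar f$. By (5), $G(\bar f+s)\le e^{-s/M}$ for all real $s$. If $\bar f\le a+1$, this proves (11).

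If $\bar f>a+1$, we combine it with (10) to obtain
$$\tilde\mu(g>\bar f+s)\le Me^{-L/2}e^{-s/(2M)}\quad(s\ge0),\qquad\tilde\mu(g\le\bar f-s)\ge1-Me^{-L}\quad(0\le s\le1).$$
Therefore
$$\begin{aligned}\int\frac{e^{\lambda(g-\bar f)}-1}{\lambda}\,d\tilde\mu&=\int_0^\infty e^{\lambda s}\tilde\mu(g>\bar f+s)\,ds-\int_0^\infty e^{-\lambda s}\tilde\mu(g\le\bar f-s)\,ds\\&\le4M^2e^{-L/2}-e^{-\lambda}(1-Me^{-L})\\&\le4e^{-5/2}-e^{-1/80}(1-e^{-5})<0 .\end{aligned}$$
This is (4). ∎

## 4. Proof of Theorem 2

**(a)** If $\mu(A_r)\le1/2$, then $\int\min(c_A,r)\,d\mu\ge r/2$. So $\mathbf E(\rho)$ implies $\mathbf S_\alpha(2\rho,1)$, and the first implication follows from Theorem 1(a). For the second, we may assume that $\mathbf V$ and $\mathbf S_\alpha$ hold with the same $\rho$. We prove
$$\mathbf V(\rho,D)\text{ and }\mathbf S_\alpha(\rho,K)\quad\Longrightarrow\quad\mathbf T_{\alpha(\cdot/2)}(720KD^2\rho).\tag{12}$$

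Scale so that $\rho=1$, and let $c'=\alpha(d/2)$. Then $c'\le c$, so $\mathbf V(1,D)$ also holds for $c'$. By Theorem 1(b), it suffices to prove $\mathbf E(9KD)$ for $c'$.

First let $\mu(B)\ge1/2$ and $s>0$. By symmetry of $c$, the enlargement $\{c_B\ge s\}_s$ is disjoint from $B$. Thus $\mu(c_B\ge s)\le Ke^{-s}(1-\mu(B))$, and
$$\int c_B\,d\mu\le K(1-\mu(B)).\tag{13}$$

Now fix $A$ and $r>0$, and put
$$a=\mu(A)>0,\qquad v=\mu(c'_A<r),\qquad\ell=\log(v/a),\qquad I=\int\min(c'_A,r)\,d\mu .$$
We need $I\le9KD\ell$. Let $r_1=\min(r,1)$. Applying $\mathbf V$ to $(r_1\mathbf 1_A,(r_1-c'_A)_+)$ gives $r_1a(1-a)\le D(v-a)$. Since $\log(1+x)\ge x/2$ on $[0,1]$,
$$r_1(1-a)\le2D\ell .$$
If $r\le1$, then $I\le r(1-a)\le2D\ell$. If $r>1$ and $a\ge1/2$, then (13) gives $I\le K(1-a)\le2KD\ell$.

In the remaining case, $r>1$ and $a<1/2$, so $1\le4D\ell$. It is enough to show $I\le\ell+2K$.

* If $v\le1/2$, then $\mu(A_r)\le v$, and $\mathbf S_\alpha$ gives $I\le r\le\ell+\log K$.
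* If $v>1/2$, put $r_0=\log(K/a)$ and $B=A_{r_0}$. Then $\mu(B)>1/2$, since otherwise $\mathbf S_\alpha$ would give $a\le a/2$. From $c'(x,y)\le c(x,z)+c(z,y)$ we get $c'_A\le r_0+c_B$. By (13), $I\le\ell+\log(2K)+K/2\le\ell+2K$.

This proves (12). If $\alpha$ is doubling, then $\alpha\le2^p\alpha(\cdot/2)$, which gives the equivalence.

**(b)** Multiplying $\alpha$ by a constant, assume $\gamma t^2\le\alpha(t)\le t^2$ on $[0,1]$, with $\gamma>0$.

Assume $\mathbf V(\rho,D)$, and let $h\ge0$ be bounded and Lipschitz. For small $\varepsilon$, the admissible pair $f=\varepsilon h$, $g=Q^1f$ takes values in $[0,\min(\rho,\gamma)]$. In the definition of $g(x)$, only points $y$ with $d(x,y)\le t_\varepsilon=(\varepsilon\|h\|_\infty/\gamma)^{1/2}$ matter. Hence
$$0\le\frac{f(x)-g(x)}{\varepsilon^2}\le\frac1{4\gamma}\sup_{0<d(x,y)\le t_\varepsilon}\frac{|h(x)-h(y)|^2}{d(x,y)^2},$$
where $\sup\emptyset=0$. The right side converges boundedly to $|\nabla h|^2(x)/(4\gamma)$, and $g/\varepsilon\to h$ uniformly. We obtain Poincaré with constant $D\rho/(4\gamma)$.

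Conversely, assume Poincaré with constant $P$. We claim that
$$\mathbf V(\rho,\,2+32P/\rho)\text{ holds for the cost }d^2,\text{ for every }\rho>0.\tag{14}$$
This suffices, because a pair with values in $[0,1]$ that is admissible for $\alpha(d)$ is admissible for $d^2$.

Let $(g,f)$ be admissible for $d^2$, with values in $[0,\rho]$. Define the Lipschitz functions
$$k(x)=\inf_y\{f(y)+d(x,y)^2\},\qquad h(x)=\inf_y\{f(y)+2d(x,y)^2\}.$$
Then $g\le k\le h\le f$. We use a standard slope estimate for inf-convolutions (compare [GRS14]). If $y$ attains the infimum defining $h(x)$ up to $\varepsilon$, then $d(x,y)^2\le h(x)-k(x)+\varepsilon$. Using this $y$ in $h(x')$ and letting $\varepsilon\to0$ gives
$$h(x')-h(x)\le4d(x,x')\sqrt{h(x)-k(x)}+2d(x,x')^2 .$$
The same holds with $x$ and $x'$ exchanged. As $h-k$ is continuous, $|\nabla h|^2\le16(h-k)\le16(f-g)$. Therefore
$$\operatorname{Var}_\mu(g)\le2\operatorname{Var}_\mu(h)+2\int(h-g)^2d\mu\le(32P+2\rho)\int(f-g)\,d\mu,$$
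which is (14).

**(c)** For the first assertion, combine Theorem 1(a) with the first parts of the proofs of (a) and (b), taking $\gamma=1$. For the converse, (14) gives $\mathbf V(\rho,34)$, and (12) applies. ∎

## 5. Proof of Theorem 3

**(a)** We showed in Section 2 that $\tau\mathbf{LSI}$ implies $\mathbf V$. By Theorem 2(a), it suffices to prove $\mathbf S_\alpha$. We use Herbst's argument.

Replacing $\alpha$ by $\lambda\alpha$, assume $\tau\mathbf{LSI}(1,\Gamma)$. Let $\mu(A)>0$ and $v=\mu(A^t)\le1/2$. Put $u=(t-d(\cdot,A))_+$ and $k=\alpha(u)$. The function $k$ is bounded and Lipschitz.

Fix $0<s\le1$. If $d(x,y)<s^{1/p}u(x)$, convexity gives
$$k(x)-k(y)\le\alpha'_+(u(x))\,d(x,y)\le ps^{1/p}k(x).$$
Otherwise $\alpha(d(x,y))\ge sk(x)$. It follows that $sk-Q^1(sk)\le ps^{1+1/p}k$. So $\psi(s)=\log\int e^{sk}d\mu$ satisfies
$$s\psi'(s)-\psi(s)\le\Gamma ps^{1/p}\,s\psi'(s).$$

Choose $s_0\in(0,1]$ with $2\Gamma p^2s_0^{1/p}\le\log(3/2)$. On $(0,s_0]$ we have $\Gamma ps^{1/p}\le1/2$, and hence $\big(\log(\psi(s)/s)\big)'\le2\Gamma ps^{1/p-1}$. Integrating,
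$$\psi(s_0)\le\tfrac32s_0\int k\,d\mu\le\tfrac32vz,\qquad\text{where }z=s_0\alpha(t).$$
Since $e^{\psi(s_0)}\ge1+\mu(A)(e^z-1)$, (2) with $b=3v/2\le3/4$ yields $\mu(A)\le\frac32ve^{-z/8}$. This is $\mathbf S_\alpha(8/s_0,3/2)$.

**(b)** Let $\beta(x)=\alpha(x/2)$ and $d\mu=Z^{-1}e^{-\beta(x)}dx$ on $[0,\infty)$. We use three classical facts.

1. The exponential law satisfies a transport–entropy inequality with cost $\min(|x-y|,|x-y|^2)$. The two-sided case is in [Ta], and the one-sided case follows by taking absolute values.
2. On the line, the monotone coupling is optimal for convex costs.
3. If $\mu$ is log-concave, then $H(\cdot|\mu)$ is convex along the linear interpolation of a monotone coupling [Mc].

*The measure $\mu$ satisfies $\mathbf T_\beta$.* The homeomorphism $\Psi(x)=-\log\mu[x,\infty)$ sends $\mu$ to the exponential law. Superadditivity of $\beta$ gives $\Psi(x+t)-\Psi(x)\ge\beta(t)$ and $\Psi'\ge1/Z$. So, with $u=|\Psi(x)-\Psi(y)|$,
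$$\beta(|x-y|)\le\min(u,\beta(Zu))\le\mathrm{const}\cdot\min(u,u^2).$$
By fact 1, $\mathbf T_\beta(C)$ holds for some $C$.

*It satisfies $\tau\mathbf{LSI}$ for $\alpha$.* Let $\nu=e^f\mu$ be a probability measure with $f$ bounded, and put $H=H(\nu|\mu)=\int f\,d\nu$. Let $(Y_0,Y_1)$ be the monotone coupling of $\nu$ and $\mu$, and let $\nu'$ be the law of $Y=(Y_0+Y_1)/2$. The Gibbs formula and fact 3 give $\int f\,d\nu'\le H(\nu'|\mu)\le H/2$. Since $\alpha(|Y_0-Y|)=\beta(|Y_0-Y_1|)$, fact 2 gives
$$\frac H2\le\mathbb E[f(Y_0)-f(Y)]\le\int(f-Q^\lambda f)\,d\nu+\lambda CH .$$
Thus $\tau\mathbf{LSI}(1/(4C),4)$ holds.

*It does not satisfy $\mathbf T_\alpha$.* Otherwise $\mathbf E(\rho)$ holds for some $\rho$. Take $A=[x,\infty)$ with $x>1$, and let $r\to\infty$:
$$\mu[0,1]\,\alpha(x-1)\le\rho\,\Psi(x)\le\rho\Big(\alpha\big(\tfrac{x+1}2\big)+\log Z\Big).$$
With $x=2t-1$, this gives $\alpha(3t/2)=O(\alpha(t))$ as $t\to\infty$. Applying this bound twice gives $\alpha(2t)=O(\alpha(t))$, a contradiction. ∎

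## 6. Proof of Theorem 4(b) and (c)

**(b)** Put $\varepsilon=\frac1{16}\max(M^{-1},e^{-p/16})$ and
$$\mu=\varepsilon\,(\delta_{-1}+\delta_1+\mathbf 1_{[-1,1]}\,dx)+(1-4\varepsilon)\,\delta_0 .$$
Since $\mu$ is not a Dirac mass, $C(\mu)>0$.

*Upper bound on $C(\mu)$.* Let $H=H(\nu|\mu)<\infty$, and let $(Y_0,Y_1)$ be the monotone coupling of $\nu$ and $\mu$. By Pinsker's inequality, the two distribution functions differ by at most $\sqrt H$. The quantile function of $\mu$ is $(1/\varepsilon)$-Lipschitz, so $|Y_0-Y_1|\le\sqrt H/\varepsilon$ almost surely.

On the event $\Omega=\{|Y_0-Y_1|>3/2\}$ we have $|Y_1|>1/2$, so $\mathbb P(\Omega)\le3\varepsilon$. Suppose $\mathbb P(\Omega)>0$. By symmetry we may assume $\mathbb P(Y_0>1/2,\ Y_1<-1/2)>0$. Monotonicity then gives $\nu(1/2,1]\ge1-3\varepsilon/2$, whereas $\mu(1/2,1]=3\varepsilon/2$. As $\varepsilon\le1/16$,
$$H\ge\Big(1-\frac{3\varepsilon}2\Big)\log\frac2{3\varepsilon}-\log2\ge\frac12\log\frac1\varepsilon .$$
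So in all cases $\mathbb P(\Omega)\le6\varepsilon H/\log(1/\varepsilon)$.

Outside $\Omega$ we have $|Y_0-Y_1|^p\le(3/2)^pH/\varepsilon^2$. Since $(3/4)^p\le e^{-p/4}\le(16\varepsilon)^4$,
$$C(\mu)\le2^p\Big(\frac{(3/4)^p}{\varepsilon^2}+\frac{6\varepsilon}{\log(1/\varepsilon)}\Big)\le(16^4+6)\frac{2^p\varepsilon}{\log(1/\varepsilon)} .$$

*Lower bound on $C(\tilde\mu)$.* Define $\tilde\mu$ by multiplying the atoms at $\pm1$ by $M$ and normalizing. Then $\tilde\mu\{-1\}\ge M\varepsilon/(1+2M\varepsilon)\ge1/18$. Theorem 1(a), with $A=\{1\}$ and $r=2^p$, gives
$$\frac{2^p}{18}\le2C(\tilde\mu)\log\frac{\tilde\mu(-1,1]}{\tilde\mu\{1\}}\le2C(\tilde\mu)\log\Big(1+\frac1{M\varepsilon}\Big)\le\frac{2C(\tilde\mu)}{M\varepsilon}.$$
Hence $C(\tilde\mu)/C(\mu)$ is at least a universal multiple of
$$M\log(1/\varepsilon)=M\big(\log16+\min(\log M,p/16)\big).$$

**(c)** Scale so that $\mathbf T_\alpha(1)$ holds. By [GRS13, Lemma 4.7], $\alpha(d)^{1/p}$ is a metric. Thus $W_p=\mathcal T_c^{1/p}$ is a Wasserstein distance.

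Both $\Phi(g-m)$ and $f-g$ are nonnegative. The comparison argument of Holley and Stroock [HS], applied to (1) and (3), therefore gives
$$\log\int e^gd\tilde\mu-\int g\,d\tilde\mu\le M\int(f-g)\,d\tilde\mu$$
for every admissible pair.

Let $H=H(\nu|\tilde\mu)<\infty$ and $\nu'=M^{-1}\nu+(1-M^{-1})\tilde\mu$. Since $\int g\,d\nu\le H+\log\int e^gd\tilde\mu$, we get $\int g\,d\nu'-\int f\,d\tilde\mu\le H/M$. By Kantorovich duality, $W_p(\nu',\tilde\mu)\le(H/M)^{1/p}$.

Applying $\mathbf T_\alpha$ to $\mu$ conditioned on a ball shows that $\mu$ has a finite $p$-th moment for the new metric. Hence so do $\tilde\mu$, $\nu'$ and $\nu$, and $W_p(\nu,\tilde\mu)<\infty$. The triangle inequality and convexity of $\mathcal T_c$ give
$$W_p(\nu,\tilde\mu)\le W_p(\nu,\nu')+W_p(\nu',\tilde\mu)\le(1-M^{-1})^{1/p}\,W_p(\nu,\tilde\mu)+(H/M)^{1/p}.$$
Rearranging proves the claim. ∎
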